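\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\Imp}{\operatorname{Imp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{inv}{Invariance Theorem}
\newtheorem*{kiwi}{Kiwi's Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Atoms of Connected Rational Julia Sets]{Polynomial Julia Sets as Atoms of Connected Rational Julia Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every planar continuum has a finest monotone map onto a locally connected continuum. Its fibers are the {\bf atoms} and its image is the {\bf Peano model}. By a theorem of Kiwi, if a polynomial has a connected Julia set and no irrationally indifferent cycle, then every periodic atom is a point. We show that this theorem does not extend to rational maps. In fact, every connected Julia set of a polynomial $P$ of degree $m$ is, up to a quasiconformal conjugacy, a fixed atom of the connected Julia set of a rational map of degree $m+2$, whose only indifferent cycles are those of $P$. We also find a rational map without indifferent cycles whose Julia set is a one-dimensional continuum and whose Peano model contains a two-sphere.
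\end{abstract}
\maketitle

\tableofcontents

\section{Motivations and Results}

A {\bf continuum} is a compact connected metric space, and a {\bf Peano continuum} is a locally connected one. A continuous surjection is {\bf monotone} if its fibers are connected. Loridant, Luo and Yang \cite[Theorem 7]{LLY} proved that every continuum $X\subset\hC$ has a monotone map $\pi_X$ onto a Peano continuum through which all other such maps factor. Following \cite{LYY}, we call the fibers of $\pi_X$ the {\bf atoms of $X$} and its image the {\bf Peano model of $X$}.

We are concerned with the case where $X$ is the Julia set $J_f$ of a rational map $f$ of degree at least two. Here Luo, Yang and Yao showed that the model inherits the dynamics.

\begin{inv}[{\cite[Theorem 1.1]{LYY}}]
The map $f$ sends every atom of $J_f$ onto an atom of $J_f$.
\end{inv}

For polynomials one also knows how faithful the model is. Blokh, Curry and Oversteegen \cite{BCO} identified it with the Julia set of a topological polynomial, so it always embeds in the plane. In the absence of irrationally indifferent cycles, the following holds.

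\begin{kiwi}[\cite{Kiwi}; see also \cite{BCO}]
Let $P$ be a polynomial with connected Julia set and no irrationally indifferent cycle. Then each atom of $J_P$ meets the impressions of only finitely many prime ends of the basin of infinity, and each atom that contains a periodic point is a singleton.
\end{kiwi}

In particular, every periodic atom of such a polynomial is a singleton: its finite set of angles contains a periodic angle, and the corresponding ray lands at a periodic point of the atom.

Curry \cite[Question 5.4]{Curry} asked which model is the appropriate analogue of this one for rational maps. After \cite{LLY,LYY} the natural candidate exists and is dynamical. What remains is to decide whether it keeps the two properties above, planarity and the triviality of periodic atoms. We show that it keeps neither, even when the Julia set is connected and there is no indifferent cycle.

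Let $R$ be a rational map for which $\infty$ is a superattracting fixed point. Denote by $A_R$ the full basin of $\infty$ and set $K_R=\hC\setminus A_R$. We call $R$ {\bf admissible} if $J_R$ is connected and every critical point in $A_R$ is sent to $\infty$ by some iterate. Nothing is assumed about the other critical points. Thus every polynomial with connected Julia set is admissible. Our main result says that the boundaries of the components of $A_R$ can always be forced to collapse.

\begin{theorem}\label{main}
Given an admissible map $R$ of degree $m$, there exist a rational map $f$ of degree $m+2$ and a quasiconformal homeomorphism $\varphi$ of $\hC$, with $f\circ\varphi=\varphi\circ R$ near $K_R$, such that the following hold.
\begin{enumerate}
\item The Julia set $J_f$ is connected.
\item The point $\infty$ is a superattracting fixed point of $f$, and every other non-repelling cycle of $f$ lies in $\varphi(K_R)$.
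\item The set $\varphi(J_R)$ is a union of atoms of $J_f$. These atoms are the fibers of the finest monotone map of $\varphi(J_R)$ onto a Peano continuum that is constant on $\varphi(\partial A)$ for every component $A$ of $A_R$.
\end{enumerate}
\end{theorem}

For a polynomial, $A_R$ is connected and its boundary is the whole Julia set. So we have the following.

\begin{theorem}\label{polynomial}
Let $P$ be any polynomial of degree $m\ge2$ with connected Julia set. There is a rational map $f$ of degree $m+2$ with connected Julia set and a fixed atom $d$ of $J_f$ such that $f$ near $d$ is quasiconformally conjugate to $P$ near $J_P$. If $P$ has no indifferent cycle, neither has $f$.
\end{theorem}

Every monotone map of $J_f$ onto a locally connected continuum is constant on $d$, and so identifies infinitely many repelling cycles. Hence Kiwi's Theorem fails for rational maps in every degree at least four, and no other choice of a locally connected monotone model can restore it. A different choice of $R$ shows that the model may have a larger dimension than the Julia set.

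\begin{theorem}\label{sphere}
There is a rational map of degree six, with no indifferent cycle, whose Julia set is a nowhere dense continuum and whose Peano model contains a two-sphere. In particular, this model does not embed in the plane.
\end{theorem}

The connectedness of $J_f$ is the main point in these statements. For disconnected Julia sets, nondegenerate periodic atoms already occur in McMullen's Cantor sets of circles \cite{McMullen}, as noted in \cite{LYY}. Wang and Yang \cite{WY} realize many Julia sets as buried components of disconnected ones. In those examples the periodic component is accumulated by multiply connected Fatou components, and these are not available when $J_f$ is connected. Examples of connected rational Julia sets that are not locally connected can be found in \cite{DR}.

We replace the annular Fatou components by atoms that separate the sphere. We start with one of the infinitely renormalizable quadratic polynomials of Douady and Hubbard whose Julia set has a nondegenerate atom $F$ \cite{Milnor-LC,Sorensen}. We then join it to $R$ in such a way that two critical values of the new map lie in a copy of $F$. Topologically, this is close to the blowing up of an arc by Pilgrim and Tan \cite{PT}. One preimage of $F$ then separates the sphere, and its further preimages converge to the boundary of the immediate basin of $R$. By the Invariance Theorem each of them lies in an atom, hence so does their limit.

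There are two difficulties. First, $F$ has to remain collapsed inside the larger continuum $J_f$. This is ensured by the next theorem; the term {\bf exposed} is defined in Section \ref{S-exposed}.

\begin{theorem}\label{exposed}
Let $X\subset\hC$ be a continuum and $L$ an exposed subcontinuum of $X$.
\begin{enumerate}
\item Points in different atoms of $L$ lie in different atoms of $X$.
\item An atom of $L$ that meets the impressions of only finitely many prime ends of $\hC\setminus L$ is contained in an atom of $X$.
\end{enumerate}
\end{theorem}

Second, the quadratic polynomial is unstable, $R$ may be unstable as well, and both must be reproduced up to conjugacy. We do this by a degree argument. Straightening is discontinuous in degrees above two \cite{DH}, so for $R$ we use continuous approximations of it, obtained by damping a Beltrami coefficient (Lemma \ref{damping}).

\begin{remark}
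The Peano models obtained here are nondegenerate. We do not decide whether a connected rational Julia set without irrationally indifferent cycles can be a single atom. Nor do we settle the related questions on indecomposable rational Julia sets and Makienko's conjecture \cite{CMMR,Curry}.
\end{remark}

Section \ref{S-exposed} proves Theorem \ref{exposed}. Section \ref{S-family} constructs $f$, and Section \ref{S-atoms} proves Theorem \ref{main}. Section \ref{S-examples} gives examples, one of which proves Theorem \ref{sphere}. For standard facts on iteration we refer to \cite{Milnor}.

\section{On the atoms of exposed subcontinua}\label{S-exposed}

Let $U\subset\hC$ be a simply connected domain with nondegenerate boundary, and fix a conformal map $\Phi_U:\bbD\to U$. The images of the radii are the {\bf rays} of $U$. The {\bf impression} $\Imp_U(\theta)$ is the cluster set of $\Phi_U$ at $\theta\in\partial\bbD$. The set of pairs $(\theta,y)$ with $y\in\Imp_U(\theta)$ is closed. If a path in $U$ converges to $y\in\partial U$, then its image under $\Phi_U^{-1}$ converges to a point $\theta$, and the ray of angle $\theta$ lands at $y$. See \cite[Chapter 2]{Pommerenke}.

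Versions of the next lemma appear in \cite{BCO,LYY}. We include a direct proof.

\begin{lemma}\label{impression}
Let $X\subset\hC$ be a nondegenerate continuum and $U$ a component of $\hC\setminus X$. Then every impression of $U$ is contained in an atom of $X$.
\end{lemma}

\begin{proof}
Represent the prime end by a chain of crosscuts $q_k$ that converge to a point $x$, and let $d$ be the atom containing $x$. As $\pi_X(X)$ is locally connected, the images of $x$ and of the two endpoints of $q_k$ lie in a continuum $Y_k\subset\pi_X(X)$ whose diameter tends to zero. Then $C_k=\pi_X^{-1}(Y_k)$ is a continuum, and every neighborhood of $d$ contains $C_k\cup q_k$ for large $k$.

The component of $\hC\setminus C_k$ that contains $U$ is simply connected, and $q_k$ is a crosscut of it. Hence $C_k\cup q_k$ separates the two components of $U\setminus q_k$.

Suppose that a point $y$ of the impression is not in $d$. Since $y\in\overline U$, there is a continuum in $\hC\setminus d$ that contains both $\Phi_U(0)$ and a neighborhood of $y$. For large $k$ it misses $C_k\cup q_k$ and meets both components of $U\setminus q_k$. This is a contradiction.
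\end{proof}

Now let $L\subset X$ be a nondegenerate nowhere dense continuum such that $W=\hC\setminus L$ is connected. We say that $L$ is {\bf exposed} in $X$ if some component $U$ of $\hC\setminus X$ has rays $\gamma_1,\gamma_2,\ldots$ with two properties:
\begin{itemize}
\item they land at distinct points $y_i\in L$, which are dense in $L$;
\item the endpoints $\theta_i\in\partial\bbD$ of the arcs $\Phi_W^{-1}(\gamma_i)$ are dense in $\partial\bbD$.
\end{itemize}
The $\theta_i$ are then distinct. Since the rays meet only at their common initial point, the $\theta_i$ have the same cyclic order as the angles $\Theta_i$ of the rays $\gamma_i$ in $U$.

\begin{proof}[{\bf Proof of Theorem \ref{exposed}}]
(1) It suffices to extend $\pi_L$ to a monotone map $r:X\to\pi_L(L)$. By Lemma \ref{impression}, the set $\pi_L(\Imp_W(\theta))$ is a single point $e(\theta)$. The map $e$ has a closed graph, so it is continuous.

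For $k\ge2$ the rays $\gamma_1,\ldots,\gamma_k$ cut $W$ into $k$ open sectors, each of which stands on a closed arc of $\partial\bbD$. A point $z\in X\setminus L$ lies in exactly one of them. As $k\to\infty$ the corresponding arcs shrink to a point $\theta(z)$. The sectors are relatively open and closed in $X\setminus L$. Thus $\theta(z)$ is continuous, and it is constant on each component of $X\setminus L$. Set $r(z)=e(\theta(z))$ on $X\setminus L$ and $r=\pi_L$ on $L$.

Suppose that $z_j\in X\setminus L$ and $z_j\to y\in L$. Along a subsequence, $\Phi_W^{-1}(z_j)$ converges to a point $\theta$ with $y\in\Imp_W(\theta)$. For fixed $k$ and large $j$, the point $z_j$ lies in a sector whose arc contains $\theta$. So $\theta(z_j)\to\theta$ and $r(z_j)\to e(\theta)=r(y)$. This shows that $r$ is continuous.

The closure of each component of $X\setminus L$ meets $L$, by the Boundary Bumping Theorem, and $r$ is constant on this closure. Hence each fiber of $r$ is the union of an atom of $L$ with continua that meet it. So $r$ is monotone.

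(2) Let $F$ be such an atom and $y\in F$. Choose distinct indices $i_j$ such that $y_{i_j}\to y$ and such that $\theta_{i_j}$ converges monotonically, from one side, to a point $\theta$. Then $y\in\Imp_W(\theta)$, so there are only finitely many possibilities for $\theta$. The angles $\Theta_{i_j}$ also converge monotonically, to a point $\Theta$ with $y\in\Imp_U(\Theta)$. Two sequences that approach $\theta$ from the same side interlace, so $\Theta$ depends only on $\theta$ and on the side. Therefore finitely many impressions of $U$ cover $F$. By Lemma \ref{impression} the continuum $\pi_X(F)$ is finite, hence a point.
\end{proof}

We will use the Invariance Theorem in the following form.

\begin{lemma}\label{pullback}
Let $J_f$ be connected and let $C$ be a continuum. If $f^j(C)$ is contained in an atom of $J_f$ for some $j$, then so is $C$.
\end{lemma}

\begin{proof}
Let $d\supset f^j(C)$ be the atom and fix $x\in d$. Every atom that meets $C$ is sent by $f^j$ onto $d$, so it contains a point of the finite set $f^{-j}(x)$. Thus finitely many atoms cover the connected set $C$.
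\end{proof}

\section{Two critical values can be placed in one atom}\label{S-family}

Throughout this section and the next, $R$ is an admissible map of degree $m$, and $n\ge2$ is its local degree at $\infty$.

We fix an infinitely renormalizable polynomial $Q(z)=z^2+c_*$ whose Julia set is connected but not locally connected \cite{Milnor-LC,Sorensen}. All its cycles in $\bbC$ are repelling, and $J_Q$ is nowhere dense with connected complement. As $J_Q$ is not locally connected, it has a nondegenerate atom $F$. By Kiwi's Theorem and the Invariance Theorem,
\begin{equation}\label{wandering}
F,\ Q(F),\ Q^2(F),\ldots\quad\text{are distinct atoms of $J_Q$.}
\end{equation}
We also fix a point $x_*\in F$.

Write $g_b(z)=z^2+b$. Let $b_*$ correspond to $c_*$ in the primitive copy of period three of the Mandelbrot set \cite{DH,Haissinsky}, and set $g=g_{b_*}$. Then $g^3$ has a quadratic-like restriction $V'\to V$ around $0$ that is hybrid equivalent to $Q$. If $L$ is its Julia set, the sets $L$, $g(L)$ and $g^2(L)$ are pairwise disjoint.

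Let $x_0\in L$ correspond to $x_*$. Since $x_0\ne b_*$, it has two preimages under $g$, exactly one of which lies in $g^2(L)$. Call the other one $\zeta_*$. Then $\zeta_*\in J_g$ lies outside $L\cup g(L)\cup g^2(L)$. In particular, $0<|\zeta_*|\le2$ and $\zeta_*\ne x_0$. After shrinking $V$, we may assume that its boundary is smooth and that the closures of $V'$, $g(V')$ and $g^2(V')$ are pairwise disjoint and miss $\zeta_*$. Fix
\[
0<\epsilon<\min\{1,\ |\zeta_*|,\ 3^{-n}|x_0-\zeta_*|\}
\]
such that these closures also miss the disk $\{|z-\zeta_*|\le\epsilon\}$.

Consider the rational maps of degree $m$ that fix $\infty$ with local degree $n$. Written with a monic denominator, they form a family $R_a$ whose coefficient vector $a$ runs over an open subset of $\bbC^{2m-n+1}$. Convergence of coefficients is equivalent to uniform convergence on $\hC$. Let $R=R_{a_*}$. Our parameter will be
\[
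t=(a,b,\zeta,s),\qquad\text{close to}\qquad t_*=(a_*,b_*,\zeta_*,0).
\]
Set
\[
T(u)=R_a(u)-2\zeta u,\qquad \kappa=g_b(\zeta)-\zeta,\qquad \rho=\frac{\kappa}{T(1/s)},\qquad \eta=\frac{\rho}{s}.
\]
Both $\rho$ and $\eta$ are holomorphic in $t$. They vanish at $s=0$ to the orders $n$ and $n-1$. For $s\ne0$ we use three affine coordinates,
\[
w=z-\zeta,\qquad \xi=w/\eta,\qquad v=w/\rho,
\]
so that $\xi=sv$, and we define
\begin{equation}\label{family}
f_t(z)=g_b(z)+\rho\left[T\left(\frac{w}{\rho+sw}\right)-T\left(\frac1s\right)\right].
\end{equation}

There are two other ways to write this map. Put $\Psi(y)=T(y/s)/T(1/s)$. For $y\ne0$ this function extends holomorphically to $s=0$, where it equals $y^n$. We have
\begin{equation}\label{outer}
f_t(z)=g_b(z)+\kappa\left[\Psi\left(\frac{w}{w+\eta}\right)-1\right].
\end{equation}
So, away from $\zeta_*$, the family extends holomorphically to $s=0$ by $f_t=g_b$. If instead we use the coordinate $v$ in both domain and range, $f_t$ becomes
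\begin{equation}\label{inner}
\widetilde f_t(v)=R_a(u)+2\zeta(v-u)+\rho v^2,\qquad u=\frac{v}{1+sv}.
\end{equation}
This extends to $s=0$ by $\widetilde f_t=R_a$. From \eqref{outer} we also get two limits at intermediate scales. As $s\to0$,
\begin{align}
f_t(\zeta+\eta\xi)&\longrightarrow \zeta+\kappa\left(\frac{\xi}{1+\xi}\right)^n &&(\xi\in\bbC\setminus\{0,-1\}),\label{middle}\\
\frac{f_t(\zeta+\sqrt\eta\,\omega)-g_b(\zeta)}{\sqrt\eta}&\longrightarrow 2\zeta\omega-\frac{n\kappa}{\omega} &&(\omega\in\bbC\setminus\{0\}).\label{fold}
\end{align}
Both are locally uniform, also with respect to $(a,b,\zeta)$.

Fix $M$ so large that, for all $a$ near $a_*$, the map $R_a$ has no pole and no critical point in $\{\frac23M\le|u|<\infty\}$ and satisfies $|R_a(u)|\ge20|u|$ there. Let $U_t$ be the immediate basin of the superattracting fixed point $\infty$ of $f_t$. Let $\beta$ be the landing point of the external ray of angle zero of $Q$. The corresponding point of $L$ is a repelling fixed point of $g^3$; let $\beta_t$ be its continuation as a fixed point of $f_t^3$.

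\begin{lemma}\label{shape}
There is a round disk $\Delta$ centered at $x_0$ such that the following hold for all $t$ near $t_*$ with $s\ne0$.
\begin{enumerate}
\item The degree of $f_t$ is $m+2$, and its finite poles lie in $\{|\xi|\le1\}$. Its critical points are $\infty$, the pole $\xi=-1$, one simple point near $z=0$, two simple points $c_\pm$ with $|w|$ comparable to $|\eta|^{1/2}$, and points in $\{|v|<M\}$.
\item The unordered pair of critical values $p_\pm=f_t(c_\pm)$ depends continuously on $t$. As $s\to0$ we have, uniformly,
\[
p_\pm\to g_b(\zeta)\qquad\text{and}\qquad (p_+-p_-)^2/\eta\to-32n\zeta\kappa .
\]
\item Let $C\subset\Delta$ be a non-separating continuum that contains $p_+$ and $p_-$. Then there is a continuum $E\subset\{|\xi|>1,\ |w|<\epsilon\}$, with $f_t(E)=C$, that separates $\{|\xi|\le1\}$ from $\{|w|\ge\epsilon\}$.
\item If $|v|\ge M$ and $|\xi|\le\frac12$, then $|\widetilde f_t(v)|\ge4|v|$. The circle $\{|\xi|=\frac12\}$ is sent by $f_t$ into $\{|w|>\epsilon\}$.
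\item The point $\beta_t$ is accessible from $U_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The poles of $f_t$ are $\infty$, of order two, the point $\xi=-1$, of order $n$, and $m-n$ poles in $\{|v|<M\}$. This gives the degree. The limit in \eqref{fold} has two simple critical points, with values $\pm\sqrt{-8n\zeta\kappa}$. This gives $c_\pm$ and (2). By \eqref{inner} there are $2m-n-1$ critical points in $\{|v|<M\}$, counted with multiplicity. We have thus found $1+(n-1)+1+2+(2m-n-1)=2m+2$ critical points, which is all of them.

(3) Fix $\Gamma>2$ such that $(\xi/(1+\xi))^n\ne1$ for $\Gamma\le|\xi|<\infty$, and let $\Omega=\{|\xi|>\Gamma,\ |w|<\epsilon\}$. Let $t\to t_*$. On the circle $|w|=\epsilon$ the function $f_t-x_0$ tends to $w(2\zeta_*+w)$, which has winding number $1$. On the circle $|\xi|=\Gamma$ it tends to $(x_0-\zeta_*)\left[(\xi/(1+\xi))^n-1\right]$, which has winding number $-1$. Choose the radius of $\Delta$ smaller than the moduli of these two limits on their circles.

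There is no pole in $\Omega$. By the argument principle, $f_t$ maps $\Omega'=\Omega\cap f_t^{-1}(\Delta)$ properly onto $\Delta$ with degree two. It has two critical points there, so $\Omega'$ is an annulus. By \eqref{fold} this annulus contains the circle $|w|=|\eta|^{1/2}$, so it separates the two boundary circles of $\Omega$.

Set $E=\Omega'\cap f_t^{-1}(C)$. Each component of $E$ is mapped onto $C$ and therefore contains $c_+$. So $E$ is connected. The map $\Omega'\setminus E\to\Delta\setminus C$ is an unbranched double covering of an annulus, and both ends of $\Omega'$ lie over the end $\partial\Delta$. Hence the covering is trivial, and $E$ separates the two ends of $\Omega'$. This proves (3).

(4) If $|\xi|\le\frac12$, then $|u|\ge\frac23|v|$, $|v-u|\le|v|$ and $|\rho v|=|w|\le1$. Since $|\zeta|\le3$, formula \eqref{inner} gives $|\widetilde f_t(v)|\ge(\frac{40}{3}-7)|v|$ for $|v|\ge M$. The second claim follows from \eqref{middle} and the choice of $\epsilon$.

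(5) A periodic external ray of $g$ lands at $\beta_{t_*}$. Let $k$ be a common multiple of its period and $3$. Choose a small disk $D$ around $\beta_{t_*}$ on which, for $t$ near $t_*$, the branch $\lambda_t$ of $f_t^{-k}$ that fixes $\beta_t$ is a contraction into $D$. Pick a point $y$ of the ray after which the ray stays in $D$. The compact part of the ray from $\infty$ to $\lambda_{t_*}(y)$ has a neighborhood that lies in $U_t$ for all $t$ near $t_*$. So there is a path $\sigma\subset D\cap U_t$ from $y$ to $\lambda_t(y)$. The paths $\lambda_t^j(\sigma)$ form a path in the Fatou set, hence in $U_t$, that converges to $\beta_t$.
\end{proof}

For $t$ near $t_*$, including those with $s=0$, the restrictions $h_t=f_t^3:V_t'\to V$ form an analytic family of quadratic-like maps. The sets $f_t^j(V_t')$, $j=0,1,2$, are pairwise disjoint and lie in $\{|w|>\epsilon\}$. We need the following results of Douady and Hubbard \cite[Chapters I, II and IV]{DH}.
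\begin{itemize}
\item There is a continuous function $\chi$ near $t_*$ such that, for $c$ in the Mandelbrot set, $\chi(t)=c$ if and only if $h_t$ is hybrid equivalent to $z^2+c$. The equivalences can be chosen uniformly quasiconformal, from $V$ onto the domain bounded by an equipotential of a fixed level.
\item In a one-parameter family on which $\chi$ is not constant, every parameter with connected Julia set is isolated in its fiber of $\chi$, and the local degree of $\chi$ there is positive. This applies to the family $g_b^3$ at $b_*$.
\end{itemize}
Set $\Lambda=\chi^{-1}(c_*)$. For $t\in\Lambda$, let $L_t$ be the Julia set of $h_t$ and let $\iota_t:J_Q\to L_t$ be the homeomorphism given by the hybrid equivalence.

\begin{lemma}\label{iota}
The map $\iota_t$ depends only on $h_t$, and $(t,x)\mapsto\iota_t(x)$ is continuous on $\Lambda\times J_Q$.
\end{lemma}

\begin{proof}
A quasiconformal self-conjugacy of $Q$ near $J_Q$ induces an orientation-preserving homeomorphism of the circle of prime ends that commutes with doubling. That homeomorphism is the identity. So the self-conjugacy fixes all landing points of rays, hence all of $J_Q$. Thus any quasiconformal conjugacy from $Q$ to $h_t$ agrees with $\iota_t$ on $J_Q$. If $t_j\to t$ in $\Lambda$, the chosen hybrid equivalences are precompact, and each of their limits is a quasiconformal conjugacy between $h_t$ and $Q$. Hence $\iota_{t_j}\to\iota_t$ uniformly.
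\end{proof}

We now turn to $R$. Fix a smooth function $\tau:\bbC\to[0,1]$ that equals $1$ near $\{|v|\le M\}$ and $0$ near $\{|v|\ge2M\}$. Define $G_t:\hC\to\hC$ to be $\widetilde f_t$ on $\{|v|\le M\}$, to be $R_a$ on $\{|v|\ge2M\}$, and to be $R_a+\tau(\widetilde f_t-R_a)$ on the annulus $\mathcal A$ in between. As $s\to0$, the map $G_t$ tends to $R_a$ uniformly on $\hC$, and in the $C^1$ sense on $\mathcal A$. So $G_t$ is quasiregular of degree $m$, with dilatation tending to $1$, and
\begin{equation}\label{escape}
4|v|\le|G_t(v)|<\infty\qquad\text{for } M\le|v|<\infty .
\end{equation}

\begin{lemma}\label{damping}
On a fixed neighborhood of $t_*$ there are continuous maps $\Sigma_N$, $N\ge1$, with values in $\bbC^{2m-n+1}$, that have two properties.
\begin{enumerate}
\item $\Sigma_N(t)=a$ when $s=0$, and $\Sigma_N(t)-a\to0$ as $s\to0$, uniformly in $N$ and in $(a,b,\zeta)$.
\item If $N_j\to\infty$, $t_j\to t$ and $\Sigma_{N_j}(t_j)=a_*$ for all $j$, then $\psi\circ G_t=R\circ\psi$ for a quasiconformal homeomorphism $\psi$ that fixes $\infty$.
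\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_0=\bar\partial G_t/\partial G_t$, which is supported in $\mathcal A$. By \eqref{escape} an orbit of $G_t$ visits $\mathcal A$ at most once. So the sets $G_t^{-j}(\mathcal A)$, $j\ge0$, are pairwise disjoint and $G_t^j$ is holomorphic on $G_t^{-j}(\mathcal A)$. Let $\mu_j$ be the pullback of $\mu_0$ by $G_t^j$ on this set, and zero elsewhere. Define
\[
\nu=\sum_{j=0}^{N-1}\Bigl(1-\frac jN\Bigr)\mu_j .
\]
Since $\nu$ vanishes on $G_t(\mathcal A)$, its pullback by $G_t$ is
\[
\nu'=\mu_0+\sum_{j=0}^{N-1}\Bigl(1-\frac jN\Bigr)\mu_{j+1}=\nu+\frac1N\sum_{j=1}^N\mu_j .
\]
Thus $\|\nu\|_\infty$ and $\|\nu'\|_\infty$ are at most $\|\mu_0\|_\infty$, which we may assume is at most $\frac12$, and $\|\nu-\nu'\|_\infty\le1/N$.

Let $\psi_{N,t}$ and $\psi_{N,t}'$ be the quasiconformal homeomorphisms that fix $0,1,\infty$ and have Beltrami coefficients $\nu$ and $\nu'$. Then
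\[
\psi_{N,t}\circ G_t\circ(\psi'_{N,t})^{-1}
\]
is a rational map of degree $m$ that fixes $\infty$ with local degree $n$. Let $\Sigma_N(t)$ be its coefficient vector. For fixed $N$ and a convergent sequence of parameters, the coefficients $\nu$ and $\nu'$ converge almost everywhere to those of the limit parameter. So the two homeomorphisms, and with them $\Sigma_N$, are continuous in $t$ \cite{AB}.

As $s\to0$ we have $\|\mu_0\|_\infty\to0$. Both homeomorphisms then tend to the identity, uniformly in $N$. This gives (1). In the situation of (2), pass to a subsequence along which $\psi_{N_j,t_j}$ converges to a quasiconformal homeomorphism $\psi$. The dilatation of $\psi'_{N_j,t_j}\circ\psi_{N_j,t_j}^{-1}$ tends to $1$, so $\psi'_{N_j,t_j}$ has the same limit. Therefore $\psi\circ G_t\circ\psi^{-1}=R$.
\end{proof}

We can now choose the parameter.

\begin{theorem}\label{parameter}
Every neighborhood of $t_*$ contains a parameter $t$, with $s\ne0$, such that:
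\begin{enumerate}
\item $t\in\Lambda$;
\item the critical values $p_+$ and $p_-$ lie in a continuum $C\subset\iota_t(F)\cap\Delta$;
\item $\psi\circ G_t=R\circ\psi$ for a quasiconformal homeomorphism $\psi$ that fixes $\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $p_\pm=g_b(\zeta)$ when $s=0$. We work in a product $\Pi$ of four closed balls, centered at $a_*,b_*,\zeta_*,0$, with small radii $r_1,r_2,r_3,r_4$. The {\bf $i$-th face} of $\Pi$ is the set where the $i$-th variable lies on the boundary of its ball.

Fix $r_1$ and $r_3<|\zeta_*|$, and put $\ell=r_3|\zeta_*|$. We take $r_3$ so small that $\ell$ is less than the radius of $\Delta$. On the third face we have $|\zeta^2-\zeta_*^2|\ge\ell$. Next fix $r_2<\ell/4$ such that $b_*$ is the only point of $\{|b-b_*|\le r_2\}$ at which the quadratic-like restriction of $g_b^3$ is hybrid equivalent to $Q$.

As $r_4\to0$, the compact set $\Lambda\cap\Pi$ accumulates only on $\{b=b_*,\ s=0\}$, and there $\iota_t(x_*)=x_0$. By Lemmas \ref{shape}(2), \ref{iota} and \ref{damping}(1), we can fix $r_4$ such that:
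\begin{itemize}
\item $|\Sigma_N(t)-a|<r_1$ on $\Pi$, for every $N$;
\item $\Lambda$ misses the second face, and $|\iota_t(x_*)-x_0|<\ell/8$ on $\Lambda\cap\Pi$;
\item $|p_++p_--2g_b(\zeta)|<\ell/2$ on $\Pi$;
\item on the fourth face, $(p_+-p_-)^2$ does not vanish and winds $n-1$ times around $0$ as $s$ goes once around its circle.
\end{itemize}
Let $\delta>0$ be smaller than $\ell/8$ and than the minimum of $|p_+-p_-|$ on the fourth face. The continuum $F$ has arbitrarily small nondegenerate subcontinua through $x_*$. By Lemma \ref{iota} we can choose one, say $F'$, such that $\iota_t(F')$ has diameter at most $\delta$ for all $t\in\Lambda\cap\Pi$. Then $\iota_t(F')\subset\Delta$. Pick $y_*\in F'\setminus\{x_*\}$. By Tietze's Theorem, the functions
\[
S_1(t)=\iota_t(x_*)+\iota_t(y_*),\qquad S_2(t)=\bigl(\iota_t(x_*)-\iota_t(y_*)\bigr)^2
\]
extend continuously from $\Lambda\cap\Pi$ to $\Pi$, with $|S_1-2x_0|\le\ell/2$ and $|S_2|\le\delta^2$. Consider the continuous map
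\[
H_N(t)=\Bigl(\Sigma_N(t)-a_*,\ \ \chi(t)-c_*,\ \ p_++p_--S_1(t),\ \ (p_+-p_-)^2-S_2(t)\Bigr).
\]
Since $x_0=\zeta_*^2+b_*$, its third component differs from $2(\zeta^2-\zeta_*^2)$ by less than $\frac32\ell$. By our choices, the $i$-th component of $H_N$ has no zero on the $i$-th face, for each $i$.

In the $i$-th component, contract the other three variables to the centers of their balls. Done for all $i$ at once, this is a homotopy without zeros on $\partial\Pi$, from $H_N$ to a product of four maps. Their degrees over $0$ are $1$, the local degree of $\chi$ at $b_*$, again $1$, and $n-1$. All are positive. Hence $H_N$ has a zero $t_N\in\Pi$.

Let $t$ be a limit point of the sequence $t_N$. The last three components of $H_N$ do not depend on $N$, so they vanish at $t$. This means that $t\in\Lambda$ and $\{p_+,p_-\}=\{\iota_t(x_*),\iota_t(y_*)\}$. In particular $p_+\ne p_-$, so $s\ne0$. We take $C=\iota_t(F')$. Finally, (3) follows from Lemma \ref{damping}(2).
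\end{proof}

\section{The basin boundaries of $R$ are contained in atoms}\label{S-atoms}

This section proves Theorem \ref{main}. Fix a parameter $t$ given by Theorem \ref{parameter}, so close to $t_*$ that Lemma \ref{shape} holds and $\iota_t(\beta)=\beta_t$. Write $f=f_t$ and $U=U_t$, and set
\[
\varphi=\zeta+\rho\,\psi^{-1},\qquad K=\varphi(K_R).
\]
By \eqref{escape}, the set $K$ lies in $\{|v|<M\}$, where $f$ agrees with $G_t$. So $f\circ\varphi=\varphi\circ R$ near $K_R$. The interior of $K$ lies in the Fatou set of $f$, by Montel's Theorem. Its boundary $\partial K=\varphi(J_R)$ lies in $J_f$, since repelling cycles are dense in it. For the same reason $L_t\subset J_f$.

We call the components of $\hC\setminus K$ the {\bf holes}. They are the images under $\varphi$ of the components of $A_R$, and their boundaries are continua. Let $B$ be the hole that contains $\{|v|\ge M\}$. Then $f(\partial B)=\partial B$. Every other hole $B'$ lies in $\{|v|<M\}$, and some iterate of $f$ sends $B'$ onto $B$ and $\partial B'$ onto $\partial B$.

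The continuum $C$ of Theorem \ref{parameter} does not separate the sphere, because $L_t$ is nowhere dense and has a connected complement. Let $E\subset J_f$ be the continuum given by Lemma \ref{shape}(3). It separates all finite poles from $\{|w|\ge\epsilon\}$. Every component of $f^{-1}(U)$ contains a pole and misses $E$. Therefore
\begin{equation}\label{basin}
U\ \text{contains no finite pole,}\qquad\text{and}\qquad f^{-1}(U)\setminus U\subset\{|w|<\epsilon\}.
\end{equation}

We first obtain parts (1) and (2) of Theorem \ref{main}.

\begin{lemma}\label{connected}
The Julia set $J_f$ is connected, and every non-repelling cycle of $f$ other than $\infty$ lies in $K$.
\end{lemma}

\begin{proof}
Put $\mathcal L=L_t\cup f(L_t)\cup f^2(L_t)$. This is a forward invariant union of three disjoint, nowhere dense, non-separating continua in $B\cap J_f$, and all cycles in it are repelling.

We go through the critical points listed in Lemma \ref{shape}(1). The one near $0$ and the points $c_\pm$ are mapped into $\mathcal L$. A critical point in $\{|v|<M\}\setminus K$ is sent to $\infty$ by an iterate of $G_t$, since $R$ is admissible. By \eqref{escape} its orbit stays in $\{|v|<M\}$ until then, so the same is true for $f$. Hence every critical point in the Fatou set lies in $K$ or is eventually mapped to $\infty$. Moreover, the closure of the postcritical set lies in $K\cup\mathcal L\cup Z$, where $Z$ is a finite set of iterated preimages of $\infty$.

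As $\partial K\subset J_f$, each Fatou component is either contained in $K$ or disjoint from $K$. Those in $K$ are copies of Fatou components of $R$, so they are simply connected. We claim that $U$ is the only periodic component outside $K$. An attracting or parabolic cycle of components contains a critical point, so it is $U$ or lies in $K$. The boundary of a rotation domain lies in $K\cup\mathcal L\cup Z$. If such a domain lay in a hole $B'$, it would therefore contain the connected set $B'\setminus(\mathcal L\cup Z)$, which is dense in $B'$. This is impossible, because every hole meets the basin of $\infty$. The claim follows.

So attracting, parabolic and Siegel cycles other than $\infty$ lie in $K$. A Cremer cycle lies in the closure of the postcritical set, hence also in $K$.

It remains to show that all Fatou components are simply connected. By \eqref{basin}, the only iterated preimage of $\infty$ in $U$ is $\infty$ itself. So $U$ contains no other critical point and is simply connected. Suppose that a component $W$ of the basin is simply connected and contains exactly one iterated preimage of $\infty$. Then each component of $f^{-1}(W)$ is branched over this point at most, so it has the same two properties. By induction this covers the whole basin of $\infty$.

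By Sullivan's Theorem, every remaining component is eventually mapped into $K$. Until then its orbit contains no critical point. So it is a conformal copy of a component in $K$.
\end{proof}

Next we check that the copy of $F$ is still collapsed.

\begin{lemma}\label{ground}
The continuum $L_t$ is exposed in $J_f$. The set $\iota_t(F)$ is contained in an atom of $J_f$, and this atom is not eventually periodic.
\end{lemma}

\begin{proof}
The sets $f^j(V_t')$, $j=0,1,2$, lie in $\{|w|>\epsilon\}$. By \eqref{basin}, a point $z\in V_t'$ with $h_t(z)\in U$ belongs to $U$. By Lemma \ref{shape}(5) some path in $U$ converges to $\beta_t$. Lifting its final part, we see that every iterated preimage of $\beta_t$ under $h_t$ is accessible from $U$. Since $U$ is simply connected, each of these points is the landing point of a ray of $U$.

These points are dense in $L_t$. The hybrid equivalence identifies the prime ends of $\hC\setminus L_t$ with those of $\hC\setminus J_Q$, together with their accesses and impressions. Each iterated preimage of $\beta$ under $Q$ is the landing point of exactly one external ray, and the angles so obtained are all the dyadic ones. They are dense in the circle. So $L_t$ is exposed.

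By Kiwi's Theorem and Theorem \ref{exposed}(2), the set $\iota_t(F)$ lies in an atom $d_0$ of $J_f$. The atom $f^{3k}(d_0)$ contains $\iota_t(Q^k(F))$. By \eqref{wandering} and Theorem \ref{exposed}(1), these atoms are distinct for $k\ge0$.
\end{proof}

\begin{theorem}\label{collapse}
For every hole $B'$, the boundary $\partial B'$ is contained in an atom of $J_f$, and this atom does not meet $B'$.
\end{theorem}

\begin{proof}
We begin with $B'=B$. Set $Y=B\cap\{|\xi|<\frac12\}$ and $E_0=E$. We will find continua $E_j\subset Y$, $j\ge1$, such that $f(E_j)\subset E_{j-1}$ and such that $E_j$ separates $\partial B$ from $\{|w|\ge\epsilon\}$. Note that $E_0\subset B$ has this separation property.

Given $E_{j-1}$, consider the compact set $E'=\overline Y\cap f^{-1}(E_{j-1})$. It misses $\partial B$, since $f(\partial B)=\partial B$. It also misses the circle $\{|\xi|=\frac12\}$, by Lemma \ref{shape}(4). So $E'\subset Y$. A path from this circle to $\partial B$ has a subpath in $\overline Y$ that joins the same two sets. The image of the subpath joins $\{|w|>\epsilon\}$ to $\partial B$, so it meets $E_{j-1}$. Thus $E'$ separates the two continua $\partial B$ and $\{|\xi|\ge\frac12\}$. If a compact subset of the sphere separates two points, then so does one of its components \cite[Chapter V]{Newman}. We take such a component as $E_j$.

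Every compact set $B_0\subset B$ misses $E_j$ for large $j$. Indeed, the points of $E_j$ stay in $Y$ under $f^i$ for $0\le i<j$. On the other hand, the conjugacy with $R$ shows that the points of $B_0$ reach $\{|v|\ge M\}$ in a bounded number of steps. By Lemma \ref{shape}(4) they then leave $Y$ in a bounded number of further steps.

Let $x\in\partial B$ and let $D$ be a disk around $x$. Join $\infty$ to a point of $D\cap B$ by a path in $B$, and continue inside $D$ to $x$. Every $E_j$ meets the whole path, and for large $j$ it misses the first part. So $E_j$ meets $D$ for all large $j$. Consequently, any two points $x,y\in\partial B$ are limits of points $x_j,y_j\in E_j$.

Now $f^{j+1}(E_j)\subset C\subset\iota_t(F)$. By Lemmas \ref{ground} and \ref{pullback}, each $E_j$ lies in an atom. So $\pi_{J_f}(x_j)=\pi_{J_f}(y_j)$, and in the limit $\pi_{J_f}(x)=\pi_{J_f}(y)$. Hence $\partial B$ lies in an atom $d$. By the Invariance Theorem, $f(d)=d$.

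Suppose that $d$ contains a point $z\in B$. For large $j$ the set $E_j$ misses a given path in $B$ from $z$ to $\infty$, so it separates $z$ from $\partial B$. Then $d$ meets $E_j$, and $d=f^{j+1}(d)$ meets $\iota_t(F)$. This contradicts Lemma \ref{ground}.

For any other hole $B'$, choose $k$ with $f^k(B')=B$ and $f^k(\partial B')=\partial B$. By Lemma \ref{pullback}, the continuum $\partial B'$ lies in an atom $d'$. We have $f^k(d')=d$, so $d'$ misses $B'$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Only part (3) remains. An atom that meets both $\partial K$ and a hole $B'$ must meet $\partial B'$, which Theorem \ref{collapse} excludes. The interior of $K$ misses $J_f$. Hence $\partial K=\varphi(J_R)$ is a union of atoms, and every other atom lies in a single hole.

Let $r$ be a monotone map of $\partial K$ onto a continuum, and assume that $r$ is constant on the boundary of each hole. Extend it to $J_f$ by sending $J_f\cap B'$ to the point $r(\partial B')$, for every hole $B'$. The extension $\widehat r$ is continuous, because a shortest arc from $z\in B'$ to $x\in\partial K$ contains a point of $\partial B'$. It is also monotone. Indeed, $J_f$ is connected and contains the continuum $\partial B'$, so $J_f\cap\overline{B'}$ is connected.

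If the image of $r$ is a Peano continuum, it follows that $\widehat r$, hence $r$, is constant on the atoms of $J_f$ in $\partial K$. Conversely, let $r$ be the restriction of $\pi_{J_f}$ to $\partial K$. It is monotone and, by Theorem \ref{collapse}, constant on the boundary of each hole. Its extension $\widehat r$ is constant on every atom of $J_f$. So $r(\partial K)$ is a continuous image of the Peano model of $J_f$, hence a Peano continuum. Thus $\pi_{J_f}|_{\partial K}$ is the finest map described in (3).
\end{proof}

\section{Examples}\label{S-examples}

In each example, $f$ and $\varphi$ are the maps that Theorem \ref{main} attaches to the given $R$. None of these maps $R$ has an indifferent cycle, so neither has $f$.

\begin{example}
Let $R(z)=z^2$. By \eqref{family}, the map $f$ has the form
\[
f(z)=z^2+b+\frac{\alpha_1}{z-z_0}+\frac{\alpha_2}{(z-z_0)^2}.
\]
It has two superattracting fixed points, and all its other cycles are repelling. The immediate basin of the finite one is the quasidisk $\varphi(\bbD)$. Its whole boundary is one atom of the continuum $J_f$.
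\end{example}

\begin{example}
A nondegenerate fixed atom need not separate the sphere. It is an arc for $R(z)=z^2-2$ and a dendrite for $R(z)=z^2+i$. It may also have positive area. To see this, let $R$ be one of the Feigenbaum quadratic polynomials of Avila and Lyubich \cite{AL}, and recall that quasiconformal maps preserve sets of positive area.
\end{example}

\begin{example}[{\bf Proof of Theorem \ref{sphere}}]
Let
\[
R(z)=z^2-\frac1{16z^2}.
\]
Besides $0$ and $\infty$, its critical points are the four roots of $z^4=-\frac1{16}$. They are mapped to $\pm\frac i2$, then to $0$, and then to $\infty$. So the Fatou set equals $A_R$. The Julia set is a Sierpi\'nski carpet \cite{BDLSS}. Thus $R$ is admissible, and the components of $A_R$ are Jordan domains with disjoint closures and with diameters tending to zero.

By Moore's Theorem \cite{Moore}, collapsing each of these closures to a point gives a monotone map of $\hC$ onto a two-sphere. Its restriction to $J_R$ is still onto, and its fibers are the boundary circles of the components of $A_R$ and the remaining single points. No map that is constant on these circles has smaller fibers. By Theorem \ref{main}(3), the atoms of $J_f$ in $\varphi(J_R)$ are exactly the images of these circles and points. Hence $\pi_{J_f}(\varphi(J_R))$ is a two-sphere.

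The map $f$ has degree six. Its Julia set is connected, and it is nowhere dense because $\infty$ is attracting. So $J_f$ is a one-dimensional continuum whose Peano model contains a two-sphere.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.

\bibitem{AL} A. Avila and M. Lyubich, \emph{Lebesgue measure of Feigenbaum Julia sets}, Ann. of Math. 195 (2022), 1--88.

\bibitem{BDLSS} P. Blanchard, R. L. Devaney, D. M. Look, P. Seal and Y. Shapiro, \emph{Sierpinski-curve Julia sets and singular perturbations of complex polynomials}, Ergodic Theory Dynam. Systems 25 (2005), 1047--1055.

\bibitem{BCO} A. Blokh, C. Curry and L. Oversteegen, \emph{Locally connected models for Julia sets}, Adv. Math. 226 (2011), 1621--1661.

\bibitem{Curry} C. Curry, \emph{Irreducible Julia sets of rational functions}, J. Difference Equ. Appl. 16 (2010), 443--450.

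\bibitem{CMMR} C. Curry, J. Mayer, J. Meddaugh and J. T. Rogers, Jr., \emph{Any counterexample to Makienko's conjecture is an indecomposable continuum}, Ergodic Theory Dynam. Systems 29 (2009), 875--883.

\bibitem{DR} A. Dezotti and P. Roesch, \emph{On (non-)local-connectivity of some Julia sets}, arXiv:1203.2741.

\bibitem{DH} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.

\bibitem{Haissinsky} P. Ha\"issinsky, \emph{Modulation dans l'ensemble de Mandelbrot}, in: The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000.

\bibitem{Kiwi} J. Kiwi, \emph{$\mathbb R$eal laminations and the topological dynamics of complex polynomials}, Adv. Math. 184 (2004), 207--267.

\bibitem{LLY} B. Loridant, J. Luo and Y. Yang, \emph{A core decomposition of compact sets in the plane}, Adv. Math. 343 (2019), 219--244.

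\bibitem{LYY} J. Luo, Y. Yang and X.-T. Yao, \emph{A model for planar compacta and rational Julia sets}, arXiv:2209.03773.

\bibitem{McMullen} C. McMullen, \emph{Automorphisms of rational maps}, in: Holomorphic Functions and Moduli I, Springer, 1988, 31--60.

\bibitem{Milnor-LC} J. Milnor, \emph{Local connectivity of Julia sets: expository lectures}, in: The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000.

\bibitem{Milnor} J. Milnor, \emph{Dynamics in One Complex Variable}, third edition, Princeton Univ. Press, 2006.

\bibitem{Moore} R. L. Moore, \emph{Concerning upper semi-continuous collections of continua}, Trans. Amer. Math. Soc. 27 (1925), 416--428.

\bibitem{Newman} M. H. A. Newman, \emph{Elements of the Topology of Plane Sets of Points}, second edition, Cambridge Univ. Press, 1951.

\bibitem{PT} K. Pilgrim and Tan Lei, \emph{Combining rational maps and controlling obstructions}, Ergodic Theory Dynam. Systems 18 (1998), 221--245.

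\bibitem{Pommerenke} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Sorensen} D. E. K. S{\o}rensen, \emph{Infinitely renormalizable quadratic polynomials, with non-locally connected Julia set}, J. Geom. Anal. 10 (2000), 169--206.

\bibitem{WY} Y. Wang and F. Yang, \emph{Julia sets as buried Julia components}, Trans. Amer. Math. Soc. 373 (2020), 7287--7326.

\end{thebibliography}

\end{document}
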